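\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\SP}{\mathsf{SP}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\hyp}{\mathcal{H}}
\newcommand{\pr}{\mathcal{R}}
\newcommand{\ltr}[1]{\mathtt{#1}}
\newcommand{\bigOh}[1]{\mathcal{O}(#1)}

\begin{document}
\title{A Short Proof that Pomset Recognisers Are Learnable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of van Heerdt, Kapp\'e, Rot and Silva that pomset languages recognised by finite bimonoids can be learned from queries, using only minimal recognisers as hypotheses.
Our learner has one loop and one way of updating its table.
It meets the original query bounds, with the dependence on counterexample size reduced from linear to logarithmic.
\end{abstract}

\section{Introduction}

An active learner reconstructs an unknown language by questioning a teacher.
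A \emph{membership query} asks whether an object belongs to the language.
An \emph{equivalence query} proposes a hypothesis, which the teacher either accepts or refutes with a counterexample.
Angluin~\cite{angluin} showed that polynomially many such queries suffice for regular languages of words.

Executions of concurrent programs are naturally described by pomsets, which compose in parallel as well as in sequence, and whose languages can be recognised by bimonoids~\cite{lodaya-weil}.
Van Heerdt, Kapp\'e, Rot and Silva~\cite{hkrs} carried Angluin's result over to this setting.
They learn a canonical recogniser with $n$ elements over $k$ letters using at most $n$ equivalence queries and $\bigOh{n^3+kn+mn}$ membership queries, where $m$ bounds the number of operations in a counterexample.
Moreover, each hypothesis shown to the teacher is minimal and satisfies the bimonoid laws.
To achieve this, their algorithm runs three nested loops around an observation table, with separate procedures for closing the table, restoring associativity, and recursively analysing counterexamples.

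In this paper we obtain the same guarantees from a single update rule, and lower the number of membership queries to $\bigOh{n^3+kn+n\log(m+1)}$.
The starting point is that a table needs no repair before it yields a hypothesis.
It is enough to send each product to a representative such that all \emph{other} representatives have been ruled out, and this is always possible.
The resulting algebra may be neither minimal nor a bimonoid, but either failure exposes a counterexample.
Every counterexample, whatever its origin, rules out the last candidate for some product or letter, which then becomes a new representative.
There is room for only $n$ representatives, so the learner stops.

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:learning} contains the algorithm and its proof.
The last part of that section, which our theorem does not depend on, derives the guarantees for the original algorithm as well.
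Section~\ref{sec:discussion} considers other algebraic theories.

\paragraph{Related Work.}
The closest work is~\cite{hkrs}.
From it we keep the rows and columns of the table, and the idea, going back to~\cite{heerdt}, that a hypothesis agreeing with its table is minimal.
Pommellet et al.~\cite{pommellet} give another learner for pomset recognisers, based on a discrimination tree, with its own procedures for consistency and associativity.
Their counterexample analysis takes a number of queries linear in the depth of a term, hence logarithmic in its size if the term is balanced.
Our bound is logarithmic for terms of any shape.

Fica and Otop~\cite{fica-otop}, for words, and Kopystia\'nski and Otop~\cite{kopystianski-otop}, for trees, observed that an equation violated by a minimal automaton yields a counterexample after one membership query.
They add this test to an existing automata learner.
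Lemma~\ref{lem:check} uses their idea, but reads the distinguishing context off the table, and we assume no underlying learner.

The other techniques also have precedents.
Keeping rows distinct is due to Maler and Pnueli~\cite{maler-pnueli}.
Kearns and Vazirani~\cite{kearns-vazirani} gain one state per counterexample by means of a classification tree, and $L^{\#}$~\cite{lsharp} identifies a state by excluding all other candidates.
Lemma~\ref{lem:extend} combines the bottom-up replacement of subterms of Drewes and H\"ogberg~\cite{drewes-hogberg} with the binary search of Rivest and Schapire~\cite{rivest-schapire} (see also~\cite{isberner-steffen}).
Our contribution is to show that, with the definition of hypothesis above, this one lemma can do all the updating.

\section{Pomset Recognisers}\label{sec:prelims}

Let $\Sigma$ be an alphabet of $k$ letters.
A \emph{pomset} is a finite $\Sigma$-labelled partial order, taken up to isomorphism.
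The parallel composition $u\parallel v$ is the disjoint union of $u$ and $v$; the sequential composition $u\cdot v$ additionally places all of $u$ below all of $v$.
We let $\circ$ range over these two operations, and write $\SP$ for the set of pomsets that they generate from the letters and the empty pomset~$1$.

\begin{definition}[Pomset recogniser]
A \emph{bimonoid} is a set $M$ with two associative operations $\odot$ and $\obar$, the second commutative, and a common unit~$\mathbf{1}$.
A \emph{pomset recogniser} $\pr=\langle M,\odot,\obar,\mathbf{1},i,F\rangle$ is a bimonoid with a map $i\colon\Sigma\to M$ and a subset $F\subseteq M$.
\end{definition}

The only outside result we use is that $\SP$ is the free bimonoid on $\Sigma$~\cite{gischer}: every such $i$ extends uniquely to a homomorphism $i^\sharp\colon\SP\to M$.
The language of $\pr$ is $\lang_\pr=\{u\in\SP : i^\sharp(u)\in F\}$.

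A \emph{context} $c$ is built like an element of $\SP$, with exactly one occurrence of an extra letter $\square$.
Substituting $u$ for that letter gives $c[u]$.
We say that $c$ \emph{separates} $u$ and $v$ for a language if exactly one of $c[u]$ and $c[v]$ belongs to it, and that a set of contexts separates them if one of its members does.
Not being separated by a given set is an equivalence relation.
We write $M_\lang$ for the set of its classes when the language is $\lang$ and all contexts are used.%
\footnote{Contexts in~\cite{hkrs} may have several holes. These separate no further pairs, since $u$ can be exchanged for $v$ one hole at a time.}

\begin{definition}[Minimality]
A pomset recogniser $\pr$ is \emph{minimal} if $i^\sharp$ is onto and any two pomsets with different images are separated for $\lang_\pr$ by some context.
\end{definition}

The element $i^\sharp(c[u])$ depends only on $c$ and $i^\sharp(u)$, so pomsets with equal images are never separated for $\lang_\pr$.
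This has two consequences.
First, a minimal recogniser of $\lang$ is, up to isomorphism, the quotient $M_\lang$ of $\SP$; it is called the \emph{canonical} recogniser.
Second, we have a counting criterion:
\begin{quote}
$(*)$ A recogniser $\pr$ with $N<\infty$ elements is minimal if some $N$ pomsets are pairwise separated for $\lang_\pr$.
\end{quote}
Indeed, their images are distinct and so exhaust $M$, and any pomset behaves in all contexts like the one among them that shares its image.

\section{Learning Pomset Recognisers}\label{sec:learning}

Let $\lang\subseteq\SP$ be the target, and suppose that $n=|M_\lang|$ is finite; the learner does not know $n$.
We write $\lang(u)\in\{0,1\}$ for the answer to a membership query on $u$.
Separation refers to $\lang$ unless stated otherwise.

\subsection{Observation Table}

For $1\in S\subseteq\SP$, put
\[
  S^+=\Sigma\cup\{s\cdot s' : s,s'\in S\}\cup\{s\parallel s' : s,s'\in S\},
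\]
and note that $S\subseteq S^+$.
A \emph{term} over $S$ is a binary tree with inner nodes labelled by $\cdot$ or $\parallel$ and leaves labelled in $\Sigma\cup S$.
Its size $|z|$ is its number of nodes, so an element of $S$ counts as one node.
Applying $\lang$ or $i^\sharp$ to a term means applying it to the pomset that the term denotes.
Contexts are stored as terms over $S$ in which one leaf is labelled by $\square$ instead.

\begin{definition}[Table]
A \emph{table} $\langle S,E\rangle$ consists of a finite set of pomsets $S$, obtained from $\{1\}$ by repeatedly adding an element of the current $S^+$, and a finite set of contexts $E$ that separates any two distinct elements of $S$.
Its \emph{entries} are the bits $\lang(s)$ and $\lang(e[t])$ for $s\in S$, $e\in E$ and $t\in S^+$.
\end{definition}

Elements of $S$ lie in different classes of $M_\lang$, so $|S|\le n$.
For $t\in S^+$, there is at most one element of $S$ that $E$ does not separate from $t$.
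Let $\rho(t)$ be that element, or $1$ if there is none.
In either case,
\begin{equation}\label{eq:others}
  E\text{ separates $t$ from every element of $S$ other than }\rho(t).
\end{equation}
In particular, $\rho(s)=s$ for $s\in S$.

\begin{definition}[Hypothesis]
The \emph{hypothesis} of a table is the structure $\hyp=\langle S,\odot,\obar,1,i,S\cap\lang\rangle$ given by
\[
  s\odot s'=\rho(s\cdot s'),\qquad
  s\obar s'=\rho(s\parallel s'),\qquad
  i(\ltr{a})=\rho(\ltr{a}).
\]
The \emph{value} $h(z)\in S$ of a term is defined by $h(u)=\rho(u)$ at a leaf $u$ and $h(z\circ z')=\rho(h(z)\circ h(z'))$.
A \emph{counterexample} is a term $z$ with $\lang(z)\ne\lang(h(z))$.
\end{definition}

The entries determine $\hyp$, which need not satisfy the bimonoid laws.
When it does, it is a pomset recogniser, and
\begin{equation}\label{eq:value}
  i^\sharp(z)=h(z)\quad\text{for every term $z$ over $S$}.
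\end{equation}
To see this, we check that $i^\sharp(s)=s$ in the order in which $S$ was built.
This is clear for $1$ and for letters.
If $s=s'\circ s''$ with $s',s''$ earlier, then $i^\sharp(s)=\rho(s'\circ s'')=\rho(s)=s$.
Thus $i^\sharp$ and $h$ agree on leaves, and they obey the same recursion at inner nodes.
By~\eqref{eq:value}, any term for a pomset on which $\lang_\hyp$ and $\lang$ disagree is a counterexample in our sense.

\subsection{The Learning Algorithm}

In the next two lemmas, the entries of the table $\langle S,E\rangle$ are assumed known.
The first supplies our only update.

\begin{lemma}[Extension]\label{lem:extend}
Given a counterexample $z$, at most $\lceil\log_2|z|\rceil$ membership queries suffice to find $t\in S^+\setminus S$ and a context $c$ with $|c|\le|z|$ such that $\langle S\cup\{t\},E\cup\{c\}\rangle$ is a table.
\end{lemma}
\begin{proof}
Visit the nodes of $z$ in postorder, each time replacing the subterm at the current node by its value.
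This gives terms $z=z_0,z_1,\dots,z_{|z|}=h(z)$.
The subterm replaced is always a leaf or a product of two leaves in $S$.
Hence each step leads from $c[t]$ to $c[\rho(t)]$, for some $t\in S^+$ and some context $c$ with $|c|\le|z|$.

The bit $\lang(h(z))$ is known and $\lang(z)$ is its opposite, so binary search finds a step at which membership changes.
There $c$ separates $t$ from $\rho(t)$, and by~\eqref{eq:others}, $E$ separates $t$ from the rest of $S$.
In particular, $t\notin S$.
\qed
\end{proof}

The second lemma lets the learner refute, by itself, any hypothesis that it may not submit.

\begin{lemma}[Check]\label{lem:check}
With at most one membership query, we can either find a counterexample $e[y]$ with $e\in E$ and $|y|\le5$, or establish that $\hyp$ is a minimal pomset recogniser.
\end{lemma}
\begin{proof}
The entries tell us whether some $e[s]$ is a counterexample.
If none is, then
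\begin{equation}\label{eq:agree}
  \lang(h(e[s]))=\lang(e[s])\quad\text{for all $e\in E$ and $s\in S$}.
\end{equation}
Next, test the bimonoid laws in $\hyp$.
The two sides of a failing instance are terms $y,y'$ of size at most $5$ that denote the same pomset but have values $p\ne q$.
Choose $e\in E$ separating $p$ and $q$.
Values are computed bottom-up, so $h(e[y])=h(e[p])$ and $h(e[y'])=h(e[q])$.
Now~\eqref{eq:agree} gives
\[
  \lang(h(e[y]))=\lang(e[p])\ne\lang(e[q])=\lang(h(e[y'])).
\]
Since $\lang(e[y])=\lang(e[y'])$, one of $e[y]$ and $e[y']$ is a counterexample, and one query tells which.

If no law fails, $\hyp$ is a pomset recogniser.
By~\eqref{eq:value} and~\eqref{eq:agree}, its language agrees with $\lang$ on every $e[s]$.
The elements of $S$ are therefore pairwise separated for $\lang_\hyp$, and $\hyp$ is minimal by~$(*)$.
\qed
\end{proof}

\noindent\textbf{Algorithm 1.}
Start from $\langle\{1\},\emptyset\rangle$ and repeat the following \emph{round}.
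\begin{enumerate}
\item Query the entries not yet known, and check $\hyp$ using Lemma~\ref{lem:check}.
\item If this gives no counterexample, submit $\hyp$ to the teacher, and return it if the teacher accepts.
\item Extend the table by Lemma~\ref{lem:extend}, using the counterexample from step 1 or 2.
\end{enumerate}

\begin{example}
Let $\Sigma=\{\ltr{a}\}$ and $\lang=\{\ltr{a}^2\}$.
The first hypothesis accepts nothing, and the teacher returns $\ltr{a}\cdot\ltr{a}$.
Membership changes at the step to $1\cdot\ltr{a}$, so we add $\ltr{a}$ to $S$ and $e=\square\cdot\ltr{a}$ to $E$.
In round 2 we have $\rho(\ltr{a}^2)=1$, so the check finds the counterexample $e[\ltr{a}]$, which contributes $\ltr{a}^2$ and $\square$.
In round 3 we have $\rho(\ltr{a}^3)=\rho(\ltr{a}^4)=1$, and associativity fails: $y=(\ltr{a}\cdot\ltr{a})\cdot\ltr{a}^2$ has value $1$, while $y'=\ltr{a}\cdot(\ltr{a}\cdot\ltr{a}^2)$ has value $\ltr{a}$.
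The counterexample $e[y']$ contributes $\ltr{a}^3$ and $(\ltr{a}\cdot\square)\cdot\ltr{a}$.
The fourth hypothesis passes the check and is accepted.
\end{example}

\subsection{Termination and Query Complexity}

Let $m$ bound the number of operations in the teacher's counterexamples, written as terms over $\{1\}$.

\begin{theorem}[Learnability]\label{thm:main}
If $n=|M_\lang|$ is finite, Algorithm~1 terminates with the canonical recogniser of $\lang$.
The hypotheses it submits are minimal pomset recognisers of strictly increasing size.
It makes at most $n$ equivalence queries and $\bigOh{n^3+kn+n\log(m+1)}$ membership queries.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:extend}, round $j$ starts from a table with $|E|<|S|=j$.
Since $|S|\le n$, there are at most $n$ rounds, each with at most one equivalence query.
Submitted hypotheses are minimal pomset recognisers by Lemma~\ref{lem:check}.
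The last one recognises $\lang$, so it is canonical.

As $S$ and $E$ only grow, all entries ever queried belong to the last table, which has at most $n+n(2n^2+k)$ of them.
A counterexample from the teacher has size at most $2m+1$.
One from Lemma~\ref{lem:check} has size at most $|e|+4$, where $e$ is no larger than an earlier counterexample.
All counterexamples therefore have size at most $2m+4n$, and each round makes at most $1+\lceil\log_2(2m+4n)\rceil$ queries besides the entries.
Summing over the rounds gives the bound.
\qed
\end{proof}

\subsection{The Original Algorithm}

The results of~\cite{hkrs} are phrased in terms of the algorithm given there, and the arguments above cover it too.
In our notation, it starts from $\langle\{1\},\{\square\}\rangle$, and each pass through one of its loops either exits that loop or makes at least one of the following updates.
\begin{enumerate}
\item[(a)] Add to $S$ some $t\in S^+$ that $E$ separates from all of $S$.
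\item[(b)] Take $s_1,s_2,s_3,l,r\in S$ such that $E$ separates neither $l$ from $s_1\circ s_2$ nor $r$ from $s_2\circ s_3$, but some $e\in E$ separates $l\circ s_3$ from $s_1\circ r$.
Add $e[\square\circ s_3]$ to $E$ if $\lang(e[l\circ s_3])\ne\lang(e[s_1\circ s_2\circ s_3])$, and add $e[s_1\circ\square]$ otherwise.%
\footnote{The pseudocode in the arXiv version of~\cite{hkrs} queries $s_1\circ s_2\circ s_3$ without $e$. We read this as a misprint, since the proof given there also needs $e$.}
\item[(c)] When neither (a) nor (b) applies, take a pomset that $\hyp$ misclassifies: some $e[s]$ if possible, and otherwise one from the teacher.
Parse it as a term over $S$, scan the sequence in the proof of Lemma~\ref{lem:extend} from the start, and add to $E$ the context of the first step at which membership changes.
\end{enumerate}
In case (c), $E$ separates no $t$ from $\rho(t)$, because (a) does not apply.
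Both operations of $\hyp$ are then associative, because (b) does not apply to $l=\rho(s_1\circ s_2)$ and $r=\rho(s_2\circ s_3)$.
The unit and commutativity laws hold because $\rho$ is a function on pomsets that fixes $S$.
So $\hyp$ is a pomset recogniser; it is the hypothesis of~\cite{hkrs}, where each $s$ is named by its row $(\lang(e[s]))_{e\in E}$.

\begin{proposition}
The algorithm of~\cite{hkrs} terminates and submits only minimal hypotheses.
It makes at most $n$ equivalence queries and $\bigOh{n^3+kn+m'n}$ membership queries, where $m'$ bounds the number of operations in the pomsets processed in~(c).
\end{proposition}
\begin{proof}
All updates take tables to tables, so (a) occurs fewer than $n$ times.
A context added in (b) separates $l$ from $s_1\circ s_2$ or $r$ from $s_2\circ s_3$, and one added in (c) separates some $t$ from $\rho(t)$.
Each thus strictly refines the partition of $\SP$ induced by $E$, which has at most $n$ classes.
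Hence (b) and (c) together occur fewer than $n$ times, at a cost of $\bigOh{m'+1}$ queries each, and there are $\bigOh{n^3+kn}$ entries.
Every rejected hypothesis triggers (c), and every submitted one passes the check of Lemma~\ref{lem:check}.
\qed
\end{proof}

The minimality theorem of~\cite{hkrs} also allows tables with repeated rows.
Its hypothesis has one element per distinct row and is assumed to agree with $\lang$ on all $e[s]$.
Choosing one $s\in S$ for each row, that statement is an instance of~$(*)$.

\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{thm:main} uses only that the bimonoid laws are finitely many equations with $\SP$ as their free algebra.
It therefore applies to any fixed finite set of equations over a finite signature of maximal arity $r\ge1$.
One lets $S^+$ contain the letters and the results of applying one operation to elements of $S$, and takes any letter or constant as the initial and default representative.
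With $m$ bounding the size of the teacher's terms, this gives at most $n$ equivalence queries and $\bigOh{n^{r+1}+kn+n\log(m+1)}$ membership queries.
Such an extension was proposed as future work in~\cite{hkrs}; learnability in this generality can also be obtained by combining~\cite{kopystianski-otop} with a tree automata learner.

The translations between recognisers and saturated pomset automata in~\cite{hkrs} are independent of the learning theorem, and we have neither used nor reproved them.
They apply unchanged to every hypothesis that Algorithm~1 submits.

\end{document}
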